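# Localization-delocalization crossover in Fock space at arbitrary interaction: An analytical study of the rotating trapped Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-$N$ inverse participation ratio (IPR), in the oscillator Fock basis, of $N$ harmonically trapped bosons in two dimensions with Gaussian repulsion of strength $g$ and total angular momentum $L$. The basis is not truncated and $g>0$ is arbitrary. The crossover is governed by $x=N(N-1)^2g^2$. For every $L=O(N)$ we prove that the IPR vanishes as $x\to\infty$. For the non-rotating state and the single-vortex state $L=N$, we obtain the limiting distribution of the eigenstate weights. This gives closed formulas for the IPR and the information entropy throughout the crossover. For short-range repulsion, including $L=2N$ and $3N$, the IPR vanishes at every coupling whenever $L/N$ tends to a value other than $0$ or $1$. At $L=0$ and $L=N$ the crossover does not come from condensate depletion. For $N^{-3/2}\ll g\ll N^{-1}$ the state is delocalized, although only $O(1)$ bosons leave the condensate and the von Neumann entanglement entropy tends to zero.

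## I. Introduction

The spreading of an eigenstate over a Fock basis is a common measure of its complexity. It has been used for lattice bosons [1] and for trapped bosons after a quench [2]. For rotating bosons in the lowest Landau level (LLL), Bertsch and Papenbrock [3] computed the inverse participation ratio (IPR) at $N=50$ and found that few basis states participate, especially near $L=N$. The leading LLL amplitudes at $L=N$ are known [4–6] and describe the Bogoliubov vacuum of a vortex [7,8]. Cremon *et al.* [6] found numerically that the amplitudes at $L/N=1.8$ decrease as a power of $N$. Rigorous work on the mean-field limit has established condensation and the Bogoliubov approximation [9–12].

Talib and Ahsan [13] recently diagonalized the Gaussian-interaction model for $N\le16$ at six couplings, with $L=0,N,2N,3N$. They observed a localization-delocalization crossover and attributed it to depletion of the condensate. They also concluded that the IPR, the information entropy and the von Neumann entropy characterize it equally well. The location of the crossover at large $N$, its shape and its mechanism were not determined analytically.

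Here we find the limiting IPR in all four sectors, uniformly in the coupling, for the Hamiltonian of Ref. [13] on its full Hilbert space. The main new step is a proof of delocalization that holds up to arbitrarily strong coupling and does not assume condensation. It combines the breathing-mode algebra [14] with sum rules of the kind used for collective frequencies [15]. We also use the quantum de Finetti theorem [11] and the excitation expansion of Ref. [12].

Section II defines the model and Sec. III the measures. Section IV states and proves the results, and Sec. V summarizes them.

## II. The model system

In trap units,

$$H=H_0+gV,\qquad H_0=\sum_i h_i,\qquad h=\tfrac12(p^2+r^2),\qquad V=\sum_{i<j}v(\mathbf r_i-\mathbf r_j),\qquad v(\mathbf r)=\frac{e^{-r^2/2\sigma^2}}{2\pi\sigma^2}.\tag{1}$$

The range $\sigma>0$ is fixed. Reference [13] uses $\sigma=0.1$ and writes $g_2$ for $g$. Let $\psi$ be any normalized bosonic ground state in the sector of total angular momentum $L$, and let $E$ be its energy. Since $v$ is smooth with bounded derivatives, $\psi$ is a Schwartz function. Set

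$$\kappa=(N-1)g,\qquad x=N\kappa^2 .$$

All limits are taken along sequences with $N\ge2$, $g>0$ and $0\le L\le\ell_0N$, where $\ell_0$ is fixed. Negative $L$ follows by reflection. The positive constants $C,c$ do not depend on the position in the sequence.

The oscillator orbitals $u_{n,m}$ have energy $2n+|m|+1$ and angular momentum $l=m$. The operator $k=h-l-1$ vanishes on the LLL, which is spanned by $u_m\equiv u_{0,m}$ with $m\ge0$. Elsewhere $k\ge2$. In the sector $L$,

$$H=N+L+H',\qquad H'=K+gV,\qquad K=\sum_ik_i ,$$

and we write $E'=E-N-L$. Any LLL trial state gives $E'\le\kappa Nv(0)/2$.

Define

$$t=\frac{\sigma^2}{1+\sigma^2},\qquad \alpha=\frac{1+t}2,\qquad \beta=\frac{1-t}2,\qquad s=\alpha\beta,\qquad v_0=\frac\beta\pi .$$

A Gaussian integral shows that $v$, projected on two LLL particles, equals $v_0t^J$, where $J$ is their relative angular momentum. On the polynomial part of the wavefunction, $t^J$ is the substitution

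$$(z_1,z_2)\mapsto(\alpha z_1+\beta z_2,\ \beta z_1+\alpha z_2).$$

Hence $\langle ab|cd\rangle\equiv\langle u_a\otimes u_b,t^Ju_c\otimes u_d\rangle$ is strictly positive if $a+b=c+d$ and zero otherwise. With $d_{ab}=\langle ab|ab\rangle+\langle ab|ba\rangle$, the substitution gives

$$\begin{gathered}
d_{0j}=\alpha^j+\beta^j,\qquad d_{12}=1-s,\qquad d_{13}=1-4s+8s^2,\qquad d_{24}=(1-2s)\big[(1-2s)^2+11s^2\big],\\
\langle11|11\rangle=1-2s,\qquad\langle02|11\rangle=\sqrt2\,s,\qquad\langle22|22\rangle=1-4s+6s^2,\qquad\langle04|22\rangle=\sqrt6\,s^2 .
\end{gathered}\tag{2}$$

For bosons $J$ is even, and convexity of $t^J$ gives

$$t^J-(1-2sJ)\ \ge\ 8s^2\max(J-2,0).\tag{3}$$

The left side vanishes only for $J=0,2$. Such a linear bound underlies the exact yrast states of Ref. [16].

## III. Measures of localization and entanglement

### A. Inverse participation ratio

Let $C_\nu$ be the coefficients of $\psi$ in the Fock basis built on the $u_{n,m}$. Put $p_\nu=|C_\nu|^2$ and $p_{\max}=\max_\nu p_\nu$. Then

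$$\mathrm{IPR}=\sum_\nu p_\nu^2,\qquad p_{\max}^2\le\mathrm{IPR}\le p_{\max}.$$

Every Fock state is an eigenvector of $H_0$, whose spectrum consists of integers. Projecting on an eigenspace of $H_0$ gives

$$p_{\max}\le\frac1{2\pi}\int_0^{2\pi}|\langle\psi,\psi_\theta\rangle|\,d\theta,\qquad\psi_\theta=e^{-i\theta H_0}\psi .\tag{4}$$

### B. Information (Shannon) entropy

The information entropy is $S_1=-\sum_\nu p_\nu\ln p_\nu$. Like every Rényi entropy, it is at least $-\ln p_{\max}$. We call a sequence of states *delocalized* if $p_{\max}\to0$. The IPR then vanishes and all these entropies diverge.

### C. Reduced density matrices and von Neumann entropy

Let $\gamma$ be the one-particle reduced density matrix, with trace one and largest eigenvalue $\lambda_1$. The entanglement entropy is $S_{\rm ent}=-\mathrm{Tr}\,\gamma\ln\gamma$.

We use the quantum de Finetti theorem in the following form [11]. Suppose that unit vectors $\chi$, with $N\to\infty$, satisfy $\langle H_0\rangle\le CN$. Then, along a subsequence, every $j$-particle density matrix converges in trace norm to

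$$\int|\varphi^{\otimes j}\rangle\langle\varphi^{\otimes j}|\,d\mu(\varphi).$$

Here $\mu$ is a probability measure on the unit sphere of $L^2(\mathbb R^2)$. It is unique among measures invariant under a global phase.

It follows that the distribution of a bounded one- or two-body observable, averaged over particles or pairs, converges to the distribution under $\mu$ of its mean-field value. Indeed, in each moment the terms with repeated particle labels form a fraction $O(1/N)$.

## IV. Results and Discussion

### A. Non-rotating case

The first result holds with or without rotation.

**Theorem 1.** *If $x\to\infty$, then $\psi$ is delocalized. There is no upper restriction on $g$, and $N$ may remain bounded.*

To describe finite $x$, define for $n\ge1$

$$a_n^{(0)}=\Big(\frac{v_0\beta^n}{2n}\Big)^2,\qquad a_n^{(1)}=(n+1)\,[1-(n+2)s]^2\,a_n^{(0)} .\tag{5}$$

For $m=0,1$, set

$$\mathcal I_m(\xi)=3^{-m}\prod_{n\ge1}B\big(2\xi a_n^{(m)}\big),\qquad
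\mathcal S_m(\xi)=2m\ln2+\sum_{n\ge1}S_{\rm P}\big(\xi a_n^{(m)}\big).\tag{6}$$

Here $B(y)=e^{-y}I_0(y)$, with $I_0$ the modified Bessel function, and $S_{\rm P}(y)$ is the entropy of the Poisson law of mean $y$. The function $\mathcal I_m$ decreases continuously from $3^{-m}$ to $0$.

**Theorem 2.** *Let $L=0$, $N\to\infty$ and $\kappa\to0$.*

*(i) We have $1-\lambda_1=O(1/N)$ and $S_{\rm ent}=O(\ln N/N)$.*

*(ii) Suppose also that $x\to\xi<\infty$. Then the occupations of the orbitals other than $u_0$ converge jointly in total variation. In the limit, the orbitals $u_{n,0}$ carry independent Poisson numbers of means $\xi a_n^{(0)}$ and the others are empty. Moreover, $\mathrm{IPR}\to\mathcal I_0(\xi)$ and $S_1\to\mathcal S_0(\xi)$.*

The crossover therefore occurs at $g\sim N^{-3/2}$, and its width in $\ln g$ stays finite as $N$ grows. In the window

$$N^{-3/2}\ll g\ll N^{-1},\tag{7}$$

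the IPR vanishes and $S_1$ diverges, while $\lambda_1\to1$ and $S_{\rm ent}\to0$. The three measures are thus not equivalent. The delocalization comes from a deformation of the condensate orbital, of norm $O(\kappa)$, which is shared by all $N$ bosons.

We do not fit the $L=0$ data of Ref. [13]. At $g=0.03669$ their values follow $1-\mathrm{IPR}\simeq2.88\times10^{-6}N(N-1)$. Second-order perturbation theory in the complete basis contains the further term $2x\sum_na_n^{(0)}$, which grows as $N(N-1)^2$. Its absence suggests that the radial orbitals $u_{n,0}$ were not retained there.

### B. Rotating case with various angular momenta

**Theorem 3.** *Let $L=N\to\infty$ and $\kappa\to0$.*

*(i) We have $1-\lambda_1=O(1/N)$ and $S_{\rm ent}=O(\ln N/N)$.*

*(ii) Suppose also that $x\to\xi<\infty$. Then the occupations of the orbitals other than $u_1$ converge jointly in total variation. In the limit, $u_0$ and $u_2$ both contain $j$ bosons with probability $2^{-j-1}$. Independently, the $u_{n,1}$ carry independent Poisson numbers of means $\xi a_n^{(1)}$, and the other orbitals are empty. Moreover, $\mathrm{IPR}\to\mathcal I_1(\xi)$ and $S_1\to\mathcal S_1(\xi)$.*

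**Theorem 4.** *Let $N\to\infty$ and $L/N\to\ell\notin\{0,1\}$. If $\ell$ is an integer, assume $\sigma\le1/2$. Then $\psi$ is delocalized for every choice of the couplings $g>0$.*

Put $\mathcal I_m\equiv0$ for $m\ge2$. Every sequence of couplings has a subsequence on which $x$ converges in $[0,\infty]$, so Theorems 1–4 combine as follows.

**Corollary.** *For $\sigma\le1/2$ and $L=mN$, with any fixed integer $m\ge0$,*

$$\lim_{N\to\infty}\ \sup_{g>0}\ \Big|\mathrm{IPR}-\mathcal I_m\big(N(N-1)^2g^2\big)\Big|=0 .\tag{8}$$

The endpoint $\mathcal I_1(0)=1/3$ also follows from the known LLL amplitudes [4–6]. It agrees with the values $0.386,\,0.345,\,0.338$ reported in Ref. [13] for $N=4,8,12$ at the weakest coupling. The single-vortex state thus remains localized for bounded $x$, whereas the states with $L=2N$ and $3N$ are delocalized at every coupling.

Rotation does not always lower the IPR. Take $\sigma=0.1$ and choose $\xi$ so that $2\xi a_1^{(0)}=40$. Equation (5) gives

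$$2\xi a_2^{(0)}>2.4,\qquad 2\xi a_1^{(1)}<5.1,\qquad\sum_{n\ge2}2\xi a_n^{(1)}<0.15 .$$

Since $B$ is decreasing and $e^{-y}\le B(y)\le1$,

$$\mathcal I_0(\xi)<B(40)B(2.4)<0.02,\qquad\mathcal I_1(\xi)>\tfrac13B(5.1)e^{-0.15}>0.05 .$$

At this coupling the vortex state is more localized than the non-rotating state.

### C. Interaction-driven delocalization: proof of Theorem 1

By passing to subsequences, we may assume that $\kappa$ is bounded or that $\kappa\to\infty$. By (4) and dominated convergence, it suffices to prove $\langle\psi,\psi_\theta\rangle\to0$ whenever $\sin2\theta\ne0$.

Let $X$ and $P$ be the $2N$-component position and momentum, and put $U=|X|^2/2$ and $T=|P|^2/2$. Probabilities refer to $|\psi|^2dX$.

#### 1. Bounded $\kappa$

Here $\langle H_0\rangle\le CN$. Define

$$D=\tfrac12(X\cdot P+P\cdot X),\qquad W=-X\cdot\nabla V=\sum_{i<j}\frac{r_{ij}^2}{\sigma^2}v(\mathbf r_{ij}),\qquad G=i[D,H]=2U-2T-gW .$$

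These operators preserve the sector, on which $A=H-E\ge0$. For a real, symmetric, rotation-invariant multiplication operator $F$,

$$\langle F\psi,AF\psi\rangle=\tfrac12\langle|\nabla F|^2\rangle .$$

In particular, $\langle U\psi,AU\psi\rangle=\langle U\rangle\le CN$. A double commutator gives

$$\langle D\psi,AD\psi\rangle=\tfrac12\big\langle4U+4T+g(X\cdot\nabla)^2V\big\rangle\le CN .$$

Also $G\psi=(F-2E)\psi$ with $F=4U+2gV-gW$, so

$$\langle G\psi,AG\psi\rangle=\tfrac12\langle|\nabla F|^2\rangle\le C\big(\langle U\rangle+N\kappa^2\big)\le CN .$$

Now $D\psi=iAU\psi$ and $G\psi=-iAD\psi$. The Cauchy–Schwarz inequality for the form of $A$ therefore gives

$$\|D\psi\|^2\le\langle U\psi,AU\psi\rangle^{1/2}\langle D\psi,AD\psi\rangle^{1/2}\le CN,\qquad
\|G\psi\|^2\le\langle D\psi,AD\psi\rangle^{1/2}\langle G\psi,AG\psi\rangle^{1/2}\le CN .$$

Consider the rotated generator

$$Y=e^{-i\theta H_0}De^{i\theta H_0}=D\cos2\theta+(U-T)\sin2\theta ,$$

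and the bounded nonnegative function $\bar W=W/\binom N2$. Since $U-T=(G+gW)/2$, we have, in norm,

$$Y\psi_\theta=O(\sqrt N),\qquad Y\psi=M\bar W\psi+O(\sqrt N),\qquad M=\tfrac14\kappa N\sin2\theta .\tag{9}$$

Let $f=(\bar W+\delta)^{-1}$ with $0<\delta\le1$. We have $|X\cdot\nabla\bar W|\le C$ and $|\nabla\bar W|^2\le C/N$, while $\|\nabla\psi\|$ and $\|\nabla\psi_\theta\|$ are at most $C\sqrt N$. Integrating by parts in the term containing $[T,f]$ gives

$$|\langle\psi,[Y,f]\psi_\theta\rangle|\le C\delta^{-2}.$$

By (9),

$$M\langle\psi,\bar Wf\psi_\theta\rangle=\langle\psi,fY\psi_\theta\rangle+\langle\psi,[Y,f]\psi_\theta\rangle+O(\sqrt N/\delta)=O(\sqrt N/\delta^2).$$

Using $1=\bar Wf+\delta f$, we obtain

$$|\langle\psi,\psi_\theta\rangle|\le\Big\|\frac{\delta}{\bar W+\delta}\psi\Big\|+\frac{C}{\delta^2\sqrt x\,|\sin2\theta|}.\tag{10}$$

It remains to show that $\Pr(\bar W\le\eta)\to0$ as $\eta\to0$, uniformly along the sequence. If $\bar W\le\eta$, at least half of the pairs have $r_{ij}^2v(\mathbf r_{ij})\le2\eta\sigma^2$. Given $\rho,R>0$, for small $\eta$ each such pair has $r_{ij}<\rho$ or $r_{ij}>R$. Thus

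$$\Pr(\bar W\le\eta)\le2\Pr(r_{12}<\rho)+2\Pr(r_{12}>R)\le C\rho+CR^{-2}.$$

The last step uses $\langle r_{12}^2\rangle\le C$. It also uses the one-dimensional Sobolev inequality, which bounds the probability density of a Cartesian component of $\mathbf r_{12}$ by $C\|\nabla_1\psi\|\le C$.

Letting $x\to\infty$ and then $\delta\to0$ in (10) settles this case.

#### 2. The case $\kappa\to\infty$

Let $\mathcal U=U+gV$ and $E_c=\min_X\mathcal U$. The average of $r_{ij}^2$ over pairs is at most $8U/N$. Jensen's inequality then gives

$$\frac{E_c}N\ge\min_{y\ge0}\Big[y+\tfrac12\kappa v(0)e^{-4y/\sigma^2}\Big]\longrightarrow\infty .$$

Fix $a>0$ and put $\lambda^2=1+a^2/\sigma^2$. Given $X$, let $X'$ equal $\lambda X$ plus independent Gaussian displacements of variance $a^2/2$ in each coordinate. Because $v$ is Gaussian,

$$\mathbb E\,\mathcal U(X')=\lambda^2U(X)+\tfrac12Na^2+\lambda^{-2}gV(X).\tag{11}$$

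We apply this identity twice.

First let $X$ minimize $\mathcal U$, and use the square root of the density of $X'$ as a trial wavefunction. Its kinetic energy is $N/2a^2$. Optimizing over $a$ bounds the unrestricted ground-state energy by $E_c+(N^2+2NE_c/\sigma^2)^{1/2}$.

The unrestricted ground state is unique and positive, hence bosonic and rotation invariant. Exciting its center of mass adds angular momentum $L$ at energy cost $L$. Therefore

$$\langle T\rangle+\langle\mathcal U-E_c\rangle\le\Delta\equiv L+(N^2+2NE_c/\sigma^2)^{1/2},\qquad\Delta/E_c\to0 .\tag{12}$$

Next take $\lambda=2$ in (11). For every $X$ this gives

$$E_c\le4U+\tfrac32N\sigma^2+\tfrac14gV .$$

Eventually, then, $\mathcal U\le2E_c$ implies $U\ge E_c/10$. By (12) and Markov's inequality,

$$\Pr(U<E_c/10)\le\Delta/E_c .\tag{13}$$

The operator $P_\theta=e^{-i\theta H_0}Pe^{i\theta H_0}=P\cos\theta+X\sin\theta$ satisfies $\|P_\theta\psi_\theta\|=\|P\psi\|\le\sqrt{2\Delta}$. Introduce the vector field

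$$\mathbf f=\frac{X}{|X|^2+b^2},\qquad|\mathbf f|\le\frac1{2b},\qquad|\operatorname{div}\mathbf f|\le\frac{2N}{b^2}.$$

Substitute $X\sin\theta=P_\theta-P\cos\theta$ and move $P$ onto $\psi$ by integration by parts. This gives

$$|\sin\theta|\,|\langle\psi,\mathbf f\cdot X\,\psi_\theta\rangle|\le\frac{\sqrt{2\Delta}}b+\frac{2N}{b^2}.$$

By (13), $\|(1-\mathbf f\cdot X)\psi\|\le(\Delta/E_c)^{1/2}+5b^2/E_c$. Choosing $b^2=(\Delta E_c)^{1/2}$ and using $N\le\Delta$, we find

$$|\langle\psi,\psi_\theta\rangle|\le\frac{C}{|\sin\theta|}\Big(\frac\Delta{E_c}\Big)^{1/4}\longrightarrow0 .\qquad\blacksquare$$

### D. Rotation-driven delocalization: proof of Theorem 4

Call a unit vector $\varphi=\sum_jc_ju_j$ in the LLL *admissible* if $\langle l\rangle_\varphi\le\ell$. Let

$$\mathcal E(\varphi)=\langle\varphi\otimes\varphi,t^J\varphi\otimes\varphi\rangle .$$

Write $e(\ell)$ for its infimum over admissible vectors and $\mathcal M_\ell$ for the set of minimizers. The two lemmas below apply to every $\ell\ge0$.

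**Lemma 1.** *Let $N\to\infty$, $\kappa\to0$ and $L/N\to\ell$, and let $\chi$ be unit vectors in the sector $L$.*

*(a) If $\langle K\rangle_\chi=o(N)$, every de Finetti measure of $\chi$ is concentrated on admissible vectors.*

*(b) $E'\le\frac12\kappa Nv_0[e(\ell)+o(1)]$.*

*(c) If $\langle H'\rangle_\chi$ obeys the bound in (b), every de Finetti measure of $\chi$ is concentrated on $\mathcal M_\ell$.*

*Proof.* (a) The de Finetti theorem applies because $H_0=N+L+K$. Since $\mathrm{Tr}\,k\gamma\to0$, the measure is concentrated on the LLL. Let

$$l_R=\sum_{j\le R}j\,|u_j\rangle\langle u_j| .$$

Then $l_R\le l+k/2$, so $\sum_il_{R,i}\le L+K/2$, and these operators are diagonal in the Fock basis. The probability that $N^{-1}\sum_il_{R,i}$ exceeds $\ell+\epsilon$ therefore tends to zero. Hence $\langle l_R\rangle_\varphi\le\ell$ almost surely. Now let $R\to\infty$.

(b) For $\ell=0$, use $t^J\le1=e(0)$. Suppose $\ell>0$. Let $\epsilon_L$ be the lowest eigenvalue of $V$ projected on the LLL states of angular momentum $L$, so that $E'\le g\epsilon_L$. Multiplication by $\sum_iz_i$ commutes with the projected interaction, so $\epsilon_L$ is nonincreasing in $L$.

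By moving a little weight to $u_0$, we can approximate any admissible vector by a finite combination $\varphi$ with $\langle l\rangle_\varphi<\ell$. By the law of large numbers, $\varphi^{\otimes N}$ has weight $1-o(1)$ on angular momenta at most $L$. Since $V\ge0$,

$$(1-o(1))\,\epsilon_L\le\binom N2v_0\,\mathcal E(\varphi),$$

which proves (b).

(c) The hypothesis gives $\langle K\rangle=O(\kappa N)$ and $\int\mathcal E\,d\mu\le e(\ell)$. By (a), $\mathcal E\ge e(\ell)$ almost surely. $\square$

**Lemma 2.** *Up to a phase, $\mathcal M_0=\{u_0\}$ and $\mathcal M_1=\{u_1\}$. Moreover, $u_m\notin\mathcal M_\ell$ if $m<\ell$, or if $m=\ell\ge2$ and $\sigma\le1/2$.*

The instability of multiply quantized vortices under contact repulsion is well known [5]. We need the explicit finite-range version.

*Proof.* Only $u_0$ is admissible for $\ell=0$.

For $\ell=1$, let $a$ be the LLL lowering operator, so that $l=a^\dagger a$ and $J=\frac12(a_1-a_2)^\dagger(a_1-a_2)$. By (3),

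$$\mathcal E(\varphi)\ge1-2s\big(\langle l\rangle-|\langle a\rangle|^2\big)\ge1-2s=\mathcal E(u_1).$$

Equality requires $\langle l\rangle=1$, $\langle a\rangle=0$ and $J\in\{0,2\}$ on $\varphi\otimes\varphi$. Then $(a_1-a_2)^2\varphi\otimes\varphi$ is square integrable. Pairing its second factor with a $u_j$ for which $c_j\ne0$ shows that $a^2\varphi$ is square integrable too. Thus

$$1=\langle J\rangle=\langle J(J-1)\rangle=\tfrac12\langle l(l-1)\rangle+\langle l\rangle^2+\tfrac12|\langle a^2\rangle|^2 .$$

This forces $\langle l(l-1)\rangle=0$, and hence $\varphi=u_1$.

For the remaining claims we use

$$\mathcal E\big(\sqrt{1-\epsilon^2}\,u_m+\epsilon u_j\big)=\mathcal E(u_m)+2\epsilon^2\big[d_{mj}-\mathcal E(u_m)\big]+O(\epsilon^4).$$

*The case $m<\ell$.* Any $j$ is admissible for small $\epsilon$. Moreover,

$$v_0d_{mj}\le2\int(v*|u_m|^2)\,|u_j|^2\longrightarrow0\qquad(j\to\infty),$$

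so a large $j$ lowers the energy.

*The case $m=\ell\ge3$.* Take $j=0$. The $J=0$ component alone gives $\mathcal E(u_m)\ge4^{-m}\binom{2m}m$. For $\sigma\le1/2$ we have $t\le1/5$, and

$$d_{0m}\le0.6^m+0.4^m<4^{-m}\binom{2m}m .$$

The last inequality reads $0.28<0.3125$ at $m=3$. Increasing $m$ by one multiplies its left side by at most $0.6$ and its right side by at least $7/8$.

*The case $m=\ell=2$.* Take $\varphi=\sqrt{1-2\epsilon^2}\,u_2+\epsilon(u_0-u_4)$. By (2),

$$\begin{aligned}\mathcal E(\varphi)-\mathcal E(u_2)&=2\epsilon^2\big[d_{02}+d_{24}-2\langle22|22\rangle-2\langle04|22\rangle\big]+O(\epsilon^4)\\&=2\epsilon^2s^2\big(11-2\sqrt6-30s\big)+O(\epsilon^4).\end{aligned}$$

This is negative for small $\epsilon$, because $s\ge0.24$. $\square$

*Proof of Theorem 4.* By Theorem 1 we may assume that $x$ is bounded, so that $\kappa\to0$. Suppose that, along a subsequence, Fock states $\Phi$ satisfy $|\langle\Phi,\psi\rangle|^2\ge\delta>0$.

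The value of $K$ in $\Phi$ is at most $\langle K\rangle_\psi/\delta=o(N)$. By Lemma 1(a), $\Phi$ has a de Finetti measure $\mu'$ on admissible vectors. Occupation numbers are sharp in $\Phi$, so every $|c_j|$ is constant under $\mu'$. The density matrices of $\Phi$ are invariant under changing the phase of any one orbital. By uniqueness of $\mu'$, the phases $\theta_j$ of the nonzero $c_j$ are independent and uniform.

Let $\Pi$ be the spectral projection for $V\le\binom N2v_0[e(\ell)+\epsilon]$. Lemma 1 gives $\|(1-\Pi)\psi\|\to0$, and so $\|\Pi\Phi\|^2\ge\delta-o(1)$. Passing to the limit and then letting $\epsilon\to0$ gives

$$\mu'(\mathcal M_\ell)\ge\delta .\tag{14}$$

By Lemma 2, at least two coefficients are nonzero, say $c_a$ and $c_b$ with $a<b$. Put $j=2b-a$.

*Suppose $c_j\ne0$.* As a function of $\theta_b$, the energy $\mathcal E$ is a trigonometric polynomial. Its $e^{2i\theta_b}$ coefficient is

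$$2|c_b|^2\langle aj|bb\rangle\,\bar c_a\bar c_j+\text{terms independent of }\theta_a ,$$

which is almost surely nonzero. Thus, for almost every choice of the other phases, $\mathcal E=e(\ell)$ holds at only finitely many $\theta_b$. This contradicts (14).

*Suppose $c_j=0$.* The quantity $\Gamma=\langle u_j\otimes\varphi,t^J\varphi\otimes\varphi\rangle$ is a trigonometric polynomial in $\theta_b$. Its $e^{2i\theta_b}$ coefficient is $\langle ja|bb\rangle\bar c_a|c_b|^2\ne0$, so $\Gamma\ne0$ almost surely.

Add $\zeta u_j$ to $\varphi$, increase $|c_a|^2$ by $|\zeta|^2$, and decrease $|c_b|^2$ by $2|\zeta|^2$. The norm and $\langle l\rangle$ are unchanged. The energy changes by $4\,\mathrm{Re}(\bar\zeta\Gamma)+O(|\zeta|^2)$, which can be made negative. Almost no $\varphi$ is therefore a minimizer, again contradicting (14). $\blacksquare$

### E. The crossover region: proof of Theorems 2 and 3

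Let $L=mN$ with $m\in\{0,1\}$, and let $N\to\infty$ and $\kappa\to0$. Steps 2 and 4 adapt the method of Ref. [12] to fixed angular momentum. Here the excitation gap can vanish with $\kappa$, so errors must be controlled relative to $\kappa$.

#### 1. The condensate orbital

In the one-particle sector $l=m$, the operator $k$ has simple kernel $u_m$ and gap $2$. For small $\kappa$ we solve

$$(k+\kappa\,v*\rho)\phi=\mu_H\phi,\qquad\rho=|\phi|^2,\qquad\phi=\sqrt{1-\|\eta\|^2}\,u_m+\eta,\qquad\eta\perp u_m ,$$

with a real radial profile. The component along $u_m$ fixes $\mu_H$. After inverting $k$, the orthogonal component is a contraction equation for $\eta$. It gives $\|k\phi\|=O(\kappa)$, $\mu_H=\kappa w_0+O(\kappa^2)$ and

$$\phi=u_m-\kappa\sum_{n\ge1}\frac{w_n}{2n}u_{n,m}+O(\kappa^2),\qquad w_n=\big\langle u_{n,m},(v*|u_m|^2)u_m\big\rangle .\tag{15}$$

To evaluate $w_n$, let $G_\tau=e^{-r^2/\tau}/\pi\tau$. At $\tau=1+2\sigma^2$,

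$$v*|u_0|^2=G_\tau,\qquad v*|u_1|^2=(1+\partial_\tau)G_\tau .$$

The Laplace transform of the Laguerre polynomials gives

$$\langle u_{n,0},G_\tau u_0\rangle=\frac1{\pi(1+\tau)^{n+1}},\qquad\langle u_{n,1},G_\tau u_1\rangle=\frac{\tau\sqrt{n+1}}{\pi(1+\tau)^{n+2}} .$$

Since $(1+\tau)^{-1}=\beta$, we obtain $(w_n/2n)^2=a_n^{(m)}$.

#### 2. Expansion in excitations

Let $q=1-|\phi\rangle\langle\phi|$, $\mathcal N=\sum_iq_i$ and $E_H=\langle\phi^{\otimes N},H'\phi^{\otimes N}\rangle$. Define

$$\tilde v(\mathbf r,\mathbf r')=v(\mathbf r-\mathbf r')-(v*\rho)(\mathbf r)-(v*\rho)(\mathbf r')+\int\rho\,(v*\rho).$$

Then, exactly,

$$H'=E_H+\sum_i(k+\kappa\,v*\rho-\mu_H)_i+g\sum_{i<j}\tilde v_{ij}.\tag{16}$$

The one-body operator annihilates $\phi$. Matrix elements of $\tilde v$ vanish if the same particle is in $\phi$ on both sides.

Deleting the particles in $\phi$ identifies an $N$-body state with a Fock-space vector over $\phi^\perp$ having $\mathcal N\le N$. Denote the excitation operators by $b_i$. The last sum in (16) consists of the terms

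$$g(N-\mathcal N)\sum_{ij}\langle i\phi|v|\phi j\rangle b_i^\dagger b_j+\frac g2\sum_{ij}\Big[\langle ij|v|\phi\phi\rangle b_i^\dagger b_j^\dagger\sqrt{(N-\mathcal N)(N-\mathcal N-1)}+\text{h.c.}\Big],$$

together with cubic and quartic terms.

Let $\chi$ be supported on $\mathcal N\le\epsilon N$, where $1/N\le\epsilon\le1$. By Cauchy–Schwarz, the cubic terms are bounded by

$$Cg\langle\mathcal N^2\rangle^{1/2}\langle N\mathcal N\rangle^{1/2}\le C\kappa\epsilon^{1/2}\langle\mathcal N\rangle .$$

The quartic terms are bounded by $Cg\langle\mathcal N^2\rangle\le C\kappa\epsilon\langle\mathcal N\rangle$. The exchange operator has norm at most $v(0)$, and the pair kernel has Hilbert–Schmidt norm at most $v(0)$. Replacing both number-dependent prefactors by $N-1$ thus costs at most $C\kappa\epsilon\langle\mathcal N+1\rangle$.

Identify $\phi^\perp$ with $u_m^\perp$ by the rotation in the plane spanned by $u_m$ and $\phi$. This rotation commutes with $l$ and differs from the identity by $O(\kappa)$. Because $ku_m=0$ and $\|k\phi\|=O(\kappa)$, it changes the form of $k$ on $u_m^\perp$ by a bounded form of norm $O(\kappa^2)$. Consequently

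$$\big|\langle H'-E_H-\tilde K-\kappa\mathbb H\rangle_\chi\big|\le C\kappa(\epsilon^{1/2}+\kappa)\langle\mathcal N+1\rangle_\chi .\tag{17}$$

Here $\tilde K$ is the second quantization of $k$ on $u_m^\perp$, and

$$\mathbb H=\sum_{ij}\Big[\big\langle i\big|v*|u_m|^2-w_0\big|j\big\rangle+\langle iu_m|v|u_mj\rangle\Big]b_i^\dagger b_j+\frac12\sum_{ij}\Big[\langle ij|v|u_mu_m\rangle b_i^\dagger b_j^\dagger+\text{h.c.}\Big].$$

The indices now run over the oscillator orbitals other than $u_m$.

#### 3. The quadratic Hamiltonian

Let $\Lambda$ be the second quantization of $l-m$. It vanishes on the sector, so we may add $v_0\omega\Lambda$ to $\mathbb H$. Write $v_0\mathbb B$ for the part of this sum containing only LLL modes, and put $n_j=b_j^\dagger b_j$.

For $m=0$, choose $\omega=2$. Then

$$\mathbb B=\sum_{j\ge1}(d_{0j}-1+2j)n_j\ge\sum_{j\ge1}n_j .$$

Its ground state $\Omega$ is the vacuum, with energy $e_B=0$.

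For $m=1$, choose $\omega=s(1-s)$. By (2),

$$\mathbb B=s\Big[(1+s)n_0+(2-s)n_2+\sqrt2\,(b_0^\dagger b_2^\dagger+b_0b_2)\Big]+\sum_{j\ge3}\varepsilon_jn_j ,$$

where $\varepsilon_j=d_{1j}-(1-2s)+s(1-s)(j-1)$. We have $\varepsilon_3=6s^2$. For $j\ge4$, the symmetrized pair state of $u_1$ and $u_j$ has $\langle J\rangle=(j+1)/2$, so (3) gives $\varepsilon_j\ge s^2(3j-11)\ge s^2$.

With the canonical operators $\tilde b_0=\sqrt2\,b_0+b_2^\dagger$ and $\tilde b_2=\sqrt2\,b_2+b_0^\dagger$,

$$\mathbb B=-s+s^2\,\tilde b_0^\dagger\tilde b_0+s(1-s)\,\tilde b_2^\dagger\tilde b_2+\sum_{j\ge3}\varepsilon_jn_j .$$

Thus $e_B=-s$, and the ground state is the squeezed vacuum familiar from contact interactions [7,8],

$$\Omega=\sum_{j\ge0}(-1)^j2^{-(j+1)/2}\,|n_0=j,\ n_2=j\rangle .\tag{18}$$

For either $m$, extend $\Omega$ by the vacuum outside the LLL. Let $\mathcal N_h\le\tilde K/2$ count the excitations outside the LLL, and let $\mathcal Q$ be $\mathcal N_h$ plus the number of LLL quasiparticles. Then

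$$\mathcal Q\ge1-|\Omega\rangle\langle\Omega|,\qquad\mathcal N+1\le C(\mathcal Q+1).$$

The terms of $\mathbb H$ with an index outside the LLL are bounded by

$$C\langle\mathcal N_h\rangle^{1/2}\langle\mathcal N+1\rangle^{1/2}\le\kappa^{1/2}\langle\mathcal N+1\rangle+C\kappa^{-1/2}\langle\mathcal N_h\rangle .$$

The part of $\Lambda$ outside the LLL is at least $-\tilde K$. For small $\kappa$, the term $\tilde K/\kappa$ absorbs both this part and the $\mathcal N_h$ error. Hence (17) gives, for $\chi$ in the sector with $\mathcal N\le\epsilon N$,

$$\kappa^{-1}\langle H'-E_H\rangle_\chi\ge v_0e_B\|\chi\|^2+c\langle\mathcal Q\rangle_\chi-C(\epsilon^{1/2}+\kappa^{1/2})\langle\mathcal Q+1\rangle_\chi .\tag{19}$$

Conversely, $\Omega$ truncated to $\mathcal N\le\sqrt N$ is a trial state in the sector, with $\tilde K=0$. By (17),

$$E'\le E_H+\kappa\,[v_0e_B+o(1)].\tag{20}$$

#### 4. Convergence of the ground state

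Fix a small $\epsilon>0$. Choose smooth $f_1,f_2$ with $f_1^2+f_2^2=1$, such that $f_1=1$ on $[0,\frac12]$ and $f_1=0$ on $[1,\infty)$. The vectors $\chi_i=f_i(\mathcal N/\epsilon N)\psi$ lie in the sector.

Only the last term of (16) changes $\mathcal N$. It does so by at most two, and its norm is $O(\kappa N)$. Therefore

$$\langle\chi_i,(H'-E')\chi_i\rangle=\tfrac12\big\langle[f_i,[H',f_i]]\big\rangle_\psi\le\frac{C\kappa}{\epsilon^2N}.\tag{21}$$

There is $c_\epsilon>0$ such that, eventually, $\langle H'-E'\rangle\ge c_\epsilon\kappa N$ for every unit vector in the sector supported on $\mathcal N\ge\epsilon N/2$. Otherwise, a sequence of such vectors would satisfy the hypothesis of Lemma 1(c). By Lemma 2 it would condense in $u_m$. Since $\phi\to u_m$, this would give $\langle\mathcal N\rangle/N\to0$, a contradiction.

Equation (21) now gives $\|\chi_2\|^2\le C_\epsilon N^{-2}$. For $\chi_1$, Eqs. (19)–(21) give $\langle\mathcal Q\rangle_{\chi_1}\le C\epsilon^{1/2}+o(1)$. Fixing one small $\epsilon$ proves the first statement below, and letting $\epsilon\to0$ proves the second:

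$$\langle\mathcal N\rangle_\psi\le C,\qquad|\langle\Omega,\psi\rangle|\to1 .\tag{22}$$

Finally, (17) with $\epsilon=1$, together with $E'\le E_H$, gives

$$\Big\langle\sum_i(qkq)_i\Big\rangle_\psi\le C\kappa .\tag{23}$$

#### 5. The three measures

*Part (i).* Equation (22) gives $1-\lambda_1\le\mathrm{Tr}\,q\gamma\le C/N$. Using $h=k+l+1$, $\Lambda=0$ and (23), we also get $\mathrm{Tr}(qhq\,\gamma)\le C/N$.

On $\phi^\perp$, let $Z=\mathrm{Tr}\,e^{-qhq}$, which is at most $\mathrm{Tr}\,e^{-h}$. Consider the density matrix

$$\gamma'=(1-N^{-1})|\phi\rangle\langle\phi|\ \oplus\ (NZ)^{-1}e^{-qhq}.$$

Positivity of the relative entropy gives $S_{\rm ent}\le-\mathrm{Tr}\,\gamma\ln\gamma'\le C\ln N/N$.

*Part (ii).* Label Fock states by the occupations of all orbitals other than $u_m$. By (22), the weights of $\psi$ differ by $o(1)$ in $\ell^1$ from those of $\Omega$ with the remaining bosons placed in $\phi$.

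Given the number $j$ of pairs in (18), with $j=0$ for $m=0$, the other $N-2j$ bosons are distributed multinomially over the $u_{n,m}$. The probabilities are $|\langle u_{n,m},\phi\rangle|^2$. Since $x\to\xi$, Eq. (15) gives

$$\sum_{n\ge1}\Big|N|\langle u_{n,m},\phi\rangle|^2-\xi a_n^{(m)}\Big|\to0 .$$

Each weight therefore converges to the stated geometric-Poisson weight. Scheffé's lemma gives convergence in $\ell^1$, and hence convergence of the IPR. A Poisson law of mean $y$ contributes the factor $B(2y)$, and the geometric law contributes $\sum_j4^{-j-1}=1/3$. This is $\mathcal I_m(\xi)$.

For $S_1$ we need a uniform tail bound, as in the usual continuity of entropy at bounded energy [17]. Let $\mathcal W_\nu$ be the oscillator energy of the bosons outside $u_m$, and let $\mathcal N_0$ be their number. In the sector, $\mathcal W=K+(m+1)\mathcal N_0$.

Every nonnegative one-body operator $O$ satisfies $O\le2(1-q)O(1-q)+2qOq$. Together with (15), (22) and (23), this gives $\langle\mathcal W\rangle\le C(1+x)$. Since there are $j$ orbitals of energy $j$, for every $b>0$

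$$\sum_\nu e^{-b\mathcal W_\nu}\le\prod_{j\ge1}(1-e^{-bj})^{-j}<\infty .$$

The inequality $-p\ln p\le yp+e^{-y}$ then yields

$$-\sum_{\mathcal W_\nu>R}p_\nu\ln p_\nu\le b\langle\mathcal W\rangle+\sum_{\mathcal W_\nu>R}e^{-b\mathcal W_\nu}.$$

This is uniformly small if we first take $b$ small and then $R$ large. Only finitely many labels have $\mathcal W_\nu\le R$, so $S_1$ converges to the entropy of the limiting law. The geometric law has entropy $2\ln2$, and the total is $\mathcal S_m(\xi)$. $\blacksquare$

## V. Summary and Conclusion

For short-range Gaussian repulsion, Eq. (8) gives the large-$N$ IPR in every sector $L=mN$, uniformly over all couplings. The non-rotating and single-vortex states cross over at $g\sim N^{-3/2}$, with the explicit IPR and information entropy of Eq. (6). States with $L=2N,3N,\dots$ are delocalized at every coupling.

These results also correct the interpretation of the crossover. At $L=0$ and $L=N$, an entanglement entropy bounded away from zero as $N\to\infty$ forces $x\to\infty$, and hence delocalization. The converse fails throughout the window (7). There the oscillator-basis IPR vanishes, while (22) shows that the IPR in the basis adapted to the condensate orbital still tends to $3^{-m}$.

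Three questions remain open. We have not obtained convergence rates in Eq. (8), or located the larger coupling at which the depletion becomes macroscopic. For bounded $x$, we have also not treated integer $\ell\ge2$ with $\sigma>1/2$, or the sectors with $0<L=o(N)$ and $0<|L-N|=o(N)$.
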